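\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assB}{Assumption}
\renewcommand{\theassB}{B\arabic{assB}}
\newtheorem{assH}{Assumption}
\renewcommand{\theassH}{H\arabic{assH}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ctem}{\mathcal{C}_{\mathrm{tem}}}
\newcommand{\Cc}{\mathcal{C}_{c}}

\title{Sticky couplings and uniqueness in law for stochastic heat equations with coloured noise}
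\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniqueness in law for the stochastic heat equation on $\R^d$ with a multiplicative Gaussian noise that is white in time and has spatial correlation of Riesz type $|x-y|^{-\alpha}$. The noise coefficient is nondegenerate and H\"older continuous of an arbitrary order $\beta>0$. All dimensions and all exponents $0<\alpha<2\wedge d$ are covered. Earlier uniqueness theorems for such noises require $\beta>1/2+\alpha/4$. The proof uses a coupling in which one coordinate of the noise is reflected until it sticks to a prescribed shift. The probability of not sticking enters a closed inequality for the second differences of the transition semigroup. Solving this inequality gives a bound that is singular on the diagonal but integrable against the correlation of the noise. The same bound shows that the law depends on the coefficient in a Lipschitz way. \\ \ \\
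\textbf{\textit{Mathematics Subject Classification:}} 60H15, 60J25, 35R60
\end{abstract}

\section{Introduction}

This paper is about uniqueness in law for stochastic heat equations
\begin{equation}\label{eq:SHE}
\partial_t u_t(x)=\tfrac12\Delta u_t(x)+\sigma(t,x,u_t(x))\,\dot W(t,x),\qquad t>0,\ x\in\R^d,
\end{equation}
in which the real function $\sigma$ is only H\"older continuous in its last variable. Here $\dot W$ is a centred Gaussian noise with
\begin{equation}\label{eq:cov}
\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\,k(x-y).
\end{equation}
The basic example is the \emph{Riesz kernel} $k(z)=|z|^{-\alpha}$ with $0<\alpha<2\wedge d$. These are exactly the Riesz kernels for which the equation with $\sigma\equiv1$ has function-valued solutions \cite{Da99}. For $d\ge2$, space-time white noise is too rough for that, so some spatial correlation is necessary.

Lipschitz coefficients are covered by the classical theory \cite{Wa86,Da99}. For $\beta$-H\"older coefficients, Mytnik, Perkins and Sturm \cite{MPS06} constructed weak solutions and proved pathwise uniqueness when $\beta>(1+\alpha)/2$. Rippl and Sturm \cite{RS13} improved the condition to
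\begin{equation}\label{eq:threshold}
\beta>\frac12+\frac\alpha4 .
\end{equation}
Both works allow $\sigma$ to vanish. More is known for space-time white noise in dimension one. There, pathwise uniqueness holds for $\beta>3/4$ \cite{MP11} and for $\beta=3/4$ \cite{LXY26}, whereas for $\sigma(u)=|u|^\beta$ with $\beta<3/4$ even uniqueness in law fails \cite{MMP14}. In view of the theorem of Stroock and Varadhan for diffusions \cite{SV79}, one expects that a positive lower bound on $\sigma$ removes every such threshold for uniqueness in law. For one-dimensional white noise this was confirmed by Han, who treated first $\beta>3/4$ \cite{Han22}, then $\beta>2/3$ \cite{Han26a}, and very recently all $\beta>0$ \cite{Han26b}. For coloured noise, and thus in every dimension $d\ge2$, we know of no general uniqueness theorem below \eqref{eq:threshold}.

We settle this question. Theorem~\ref{thm:main} contains the following statement. Let $d\ge1$, $0<\alpha<2\wedge d$, $k(z)=|z|^{-\alpha}$, and suppose that
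\[
\Lambda^{-1}\le\sigma(t,x,u)\le\Lambda,\qquad |\sigma(t,x,u)-\sigma(t,x,v)|\le\Lambda|u-v|^\beta
\]
for some $\Lambda\ge1$ and \emph{some} $\beta>0$. Then uniqueness in law holds for \eqref{eq:SHE}. No regularity in $(t,x)$ is needed. The theorem also admits coefficients of linear growth and a class of kernels containing the Bessel kernels.

The proof has parallels with the work of Durmus, Eberle, Guillin and Schuh \cite{DEGS22} on McKean--Vlasov equations without confinement, which builds on the sticky couplings of Eberle and Zimmer \cite{EZ19}. In \cite{DEGS22}, two copies of a process are driven by reflected noises while they are apart and by the same noise while they agree. A bounded interaction then costs at most a multiple of its supremum times the probability that the copies are apart. This cost feeds back into the quantity being estimated, and the resulting closed equation gives contraction if the feedback is weak. We apply two similar steps to a different unknown.

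As in \cite{SV79}, uniqueness follows from a bound on the second derivative of $F_t(\mu)=\E[f(u_T)\mid u_t=\mu]$ that is uniform over smooth approximations of $\sigma$. Formally, the second order part of the generator is
\begin{equation}\label{eq:generator}
\frac12\iint\sigma(u(x))\sigma(u(y))\,k(x-y)\,D^2F(u;x,y)\dd x\dd y .
\end{equation}
Leaving aside decay at infinity, we therefore look for a bound $|D^2F(u;x,y)|\le K|x-y|^{-\kappa}$ with $\kappa$ slightly below $d-\alpha$. Our unknown is the best constant $K$.

Here is the heuristic picture. Put $H=1-\alpha/2$. In a parabolic box of radius $\ell$, the noise moves a mass of order $\theta=\ell^{d+H}$ and changes the coefficient by $\ell^{H\beta}$. If we freeze the coefficient in the box and estimate the error through \eqref{eq:generator}, we pay $K\ell^{d+2+H\beta}$. This is smaller than the target $K\theta^2|x-y|^{-\kappa}$ when $\ell$ is comparable to $|x-y|$. It is too large as $\ell\to0$ whenever $H\beta<d-\alpha$, because the noise in the box is correlated with the noise everywhere else. This obstruction is absent for white noise. On small scales we therefore use couplings instead. Under the synchronous coupling, two small masses added at $x$ and $y$ evolve almost additively. A third mass is removed by a sticky coupling, at a cost proportional to $K$ times the probability of not sticking, plus a small remainder. Summation over scales gives $K\le C+K/2$.

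Several ingredients are borrowed. The coupling acts on a single Gaussian coordinate by reflection \cite{LR86}, as do the discrete sticky couplings of \cite{DEEMM24}. Approximate compensation of an initial perturbation by a shift of the noise is familiar from \cite{HM06}, and controlled couplings were used to prove weak uniqueness in \cite{KS20,Han22}. Freezing a rough coefficient for a short time, in combination with higher order differences, goes back to \cite{FP10,DR14}. Finally, locality of the synchronous coupling is a form of the comparison principle \cite{Mu91,Sh94,CH19}.

Section~\ref{sec:main} states the uniqueness and stability theorems. The sticky coupling is constructed in Section~\ref{sec:sticky}, and the results on second differences are stated in Section~\ref{sec:second}. Section~\ref{sec:proofs} contains the proofs. In Appendix~\ref{app} we prove the facts on equations with Lipschitz coefficients that are used along the way.

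\paragraph*{Notation}
Let $p_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/(2t)}$, $p_t^x=p_t(\cdot-x)$ and $P_t\mu=p_t*\mu$. We write $\langle\mu,\phi\rangle=\int\phi\dd\mu$, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. The space $\Ctem$ consists of the continuous functions $g$ on $\R^d$ for which all the norms $\sup_ze^{-c|z|}|g(z)|$, $c>0$, are finite, and $\Cc$ consists of those with compact support. Let $\cM$ be the space of signed Radon measures with norm $\int e^{-|z|}|\mu|(\mathrm{d}z)<\infty$, and let $\cL=L^1(e^{-|z|}\mathrm{d}z)\subset\cM$. For a function $F$ on $\cM$ we set $\D_hF(\mu)=F(\mu+h)-F(\mu)$.

Stochastic integrals are those of \cite{Wa86,Da99}, and
\[
(\cI Y)_t(z)=\int_0^t\!\!\int p_{t-s}(z-y)\,Y_s(y)\,W(\mathrm{d}s,\mathrm{d}y).
\]
The field $(s,y)\mapsto\sigma(s,y,v_s(y))$ is abbreviated to $\sigma(v)$. Throughout, $H=1-\alpha/2$ and $\chi(b)=|b|+b^2$.

\section{Uniqueness in law for heat equations with coloured noise}\label{sec:main}

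We make one assumption on the noise and one on the coefficient.

\begin{assB}\label{B1}
The kernel $k$ is even, and there are $0<\alpha<2\wedge d$ and $c_k,C_k>0$ such that $0\le k(z)\le C_k(1+|z|^{-\alpha})$ and, for all real Schwartz functions $\varphi$,
\begin{equation}\label{eq:spectral}
\iint\varphi(x)\varphi(y)k(x-y)\dd x\dd y\ \ge\ c_k\int|\hat\varphi(\zeta)|^2(1+|\zeta|)^{\alpha-d}\dd\zeta .
\end{equation}
\end{assB}

This holds for the Riesz kernel, whose Fourier transform is a multiple of $|\zeta|^{\alpha-d}$, and for the Bessel kernel with Fourier transform $(1+|\zeta|^2)^{(\alpha-d)/2}$.

\begin{assB}\label{B2}
The function $\sigma:\R_+\times\R^d\times\R\to\R$ is Borel measurable, and there are $\beta\in(0,1]$, $m\ge0$ and $L\ge1$ such that, for all $t,x,u,v$,
\begin{gather*}
L^{-1}(1+|u|)^{-m}\le\sigma(t,x,u)\le L(1+|u|),\\
|\sigma(t,x,u)-\sigma(t,x,v)|\le L(1+|u|+|v|)^m|u-v|^\beta .
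\end{gather*}
\end{assB}

A \emph{solution} of \eqref{eq:SHE} with initial value $u_0\in\Ctem$ is defined on some filtered probability space $(\Omega,\cF,(\cF_t),\PP)$. It consists of an adapted noise $W$ with covariance \eqref{eq:cov} whose increments after $t$ are independent of $\cF_t$, and an adapted process $u$ with paths in $\mathcal{C}(\R_+,\Ctem)$, such that $u_t=P_tu_0+(\cI\sigma(u))_t$.

\begin{theorem}[Uniqueness in law]\label{thm:main}
Assume \ref{B1} and \ref{B2}, and let $u_0\in\Ctem$. Then all solutions of \eqref{eq:SHE} with initial value $u_0$ have the same law on $\mathcal{C}(\R_+,\Ctem)$. Every solution is a Markov process.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_main}.
\end{proof}

For a continuous coefficient $\sigma=\sigma(u)$ of linear growth and a kernel as in \ref{B1}, a solution exists for every $u_0\in\Ctem$ by \cite[Theorem 1.2]{MPS06}. Together with Theorem~\ref{thm:main}, this gives weak well-posedness for, say, $\sigma(u)=1+|u|^\beta$ with any $\beta\in(0,1]$.

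The result is quantitative when the bounds on $\sigma$ are uniform.

\begin{assB}\label{B3}
The function $\sigma$ is Borel measurable, and there are $\beta\in(0,1]$ and $\Lambda\ge1$ such that $\Lambda^{-1}\le\sigma\le\Lambda$ and $|\sigma(t,x,u)-\sigma(t,x,v)|\le\Lambda|u-v|^\beta$.
\end{assB}

Fix $T>0$. We call $v$ an \emph{It\^o field} with initial value $\mu\in\cM$ and coefficient $\varsigma$ if $v_t=P_t\mu+(\cI\varsigma)_t$, where $\varsigma$ is predictable and
\begin{equation}\label{eq:admissible}
\sup_{s\le T,\,z\in\R^d}e^{-|z|}\,\E[\varsigma_s(z)^2]<\infty .
\end{equation}

\begin{theorem}[Stability]\label{thm:stability}
Assume \ref{B1} and \ref{B3}, and let $\phi\in\Cc$. There is $C<\infty$, depending only on $d,k,\alpha,\beta,\Lambda,T,\phi$, with the following property. If $u$ is a solution of \eqref{eq:SHE} and $v$ is an It\^o field with the same initial value and with coefficient $\varsigma$, then
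\[
\big|\E e^{i\langle v_T,\phi\rangle}-\E e^{i\langle u_T,\phi\rangle}\big|
\le C\int_0^T\!\!\int e^{-2|z|}\,\E\,\chi\big(\varsigma_s(z)-\sigma(s,z,v_s(z))\big)\dd z\dd s .
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_main}.
\end{proof}

In particular, replacing $\sigma$ by a coefficient at uniform distance $\delta\le1$ changes the characteristic functional by at most $C\delta$, however small $\beta$ is.

\begin{remark}
We make no claim about pathwise uniqueness. The proof is restricted to scalar equations, since it uses Proposition~\ref{prop:L1} below.
\end{remark}

\section{A sticky coupling of two solutions}\label{sec:sticky}

In this section and the next, \ref{B1} is in force and the coefficient is smooth in the following sense.

\begin{assH}\label{H1}
Assumption \ref{B3} holds with $\beta\le1/2$ and $\beta<d-\alpha$. Moreover, $\sigma$ is twice continuously differentiable in $u$, and $\partial_u\sigma$ and $\partial_u^2\sigma$ are bounded.
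\end{assH}

The conditions on $\beta$ cost nothing, because \ref{B3} remains true with the same $\Lambda$ when $\beta$ is decreased. Under \ref{H1}, the equation has a unique strong solution from every $\mu\in\cM$, and these solutions have the Markov property; see Appendix~\ref{app}. The assumptions are invariant under time shifts, so all statements also apply to fields started at a later time.

We fix $T>0$ and $\phi\in\Cc$. From now on, \emph{$C$ denotes a constant of the form $C_0\Lambda^{m_0}$, where $C_0$ and $m_0$ depend only on $d,k,\alpha,\beta,T,\phi$}. It may change from line to line, but it never depends on the derivatives of $\sigma$.

\subsection{Synchronous coupling}

When two solutions are driven by the same noise, their expected distance is dominated by the heat flow. The Lipschitz constant of $\sigma$ plays no role in this bound.

\begin{proposition}\label{prop:L1}
Assume \ref{H1}. Let $\mu,\tilde\mu\in\cM$, let $g$ be a bounded predictable field, and suppose that
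\[
u_t=P_t\mu+(\cI\sigma(u))_t,\qquad
\tilde u_t=P_t\tilde\mu+\int_0^tP_{t-s}g_s\dd s+(\cI\sigma(\tilde u))_t .
\]
Then, pointwise on $\R^d$,
\[
\E|\tilde u_t-u_t|\le P_t|\tilde\mu-\mu|+\int_0^tP_{t-s}\E|g_s|\dd s .
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:positivity}.
\end{proof}

\subsection{Construction of the sticky coupling}\label{sec:construction}

All scales are powers of one parameter $\lambda\in(0,1/2]$. We put
\begin{equation}\label{eq:scales}
\gamma=\frac{H\beta}{2},\qquad N=\frac{5d+9}{\gamma},\qquad
\ell=\lambda^N,\qquad\tau_0=(\lambda\ell)^2,\qquad\theta=\lambda(\lambda\ell)^{d+H}.
\end{equation}
We couple the solutions started at $\mu$ and at $\mu+\theta\delta_x$. Define the deterministic functions
\[
\sigma^0_s(z)=\sigma\big(s,z,P_s(\mu+\theta\delta_x)(z)\big),\qquad
\psi_s(z)=c_\psi\,\1_{[0,\tau_0]}(s)\,p^x_{\tau_0}(z),
\]
where $c_\psi$ is chosen so that $\iint\sigma_s^0(z)\psi_s(z)\dd z\dd s=1$. Shifting the noise by $-\theta\psi$ should then remove approximately the mass $\theta$ near $x$. We have $c_\psi\le\Lambda/\tau_0$, and this is the only use of the lower bound on $\sigma$.

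Let $|\psi|_W$ be the Cameron--Martin norm of $\psi$, that is, the supremum of $\iint\psi\varphi$ over space-time test functions $\varphi$ with $\E[W(\varphi)^2]\le1$. By \eqref{eq:spectral},
\begin{equation}\label{eq:CM}
|\psi|_W^2\le C\tau_0^{-1}\int e^{-\tau_0|\zeta|^2}(1+|\zeta|)^{d-\alpha}\dd\zeta\le C\tau_0^{-(d+H)},
\qquad\text{so}\qquad\theta|\psi|_W\le C\lambda .
\end{equation}
The noise decomposes as $W=W^\perp+\xi\,\psi/|\psi|_W$, with $\xi$ standard normal and independent of $W^\perp$. We realise $\xi$ as $B_1$, where $(B_s)_{s\in[0,1]}$ is a Brownian motion in an auxiliary time, independent of $W^\perp$. Let $r$ be the process $r_0-2B$ stopped at zero, so that
\begin{equation}\label{eq:r}
\mathrm{d}r_s=-2\,\1_{(0,\infty)}(r_s)\dd B_s,\qquad r_0=\theta|\psi|_W .
\end{equation}
The process $\tilde B=B+r-r_0$ is again a Brownian motion. It is the reflection of $B$ while $r>0$, and it sticks to $B-r_0$ afterwards. Hence $\tilde W=W^\perp+\tilde B_1\psi/|\psi|_W$ has the law of $W$, and
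\begin{equation}\label{eq:stuck}
\tilde W=W-\theta\psi\qquad\text{on }\{r_1=0\}.
\end{equation}
Let $u$ be the strong solution from $\mu$ driven by $W$, and let $\tilde u$ be the strong solution from $\mu+\theta\delta_x$ driven by $\tilde W$. We call $(u,\tilde u)$ the \emph{sticky coupling}. We write $\hat p^x_\tau=p^x_{2\tau/\beta}$.

\begin{theorem}\label{thm:sticky}
Assume \ref{H1}, and let $\mu\in\cM$, $x\in\R^d$, $\lambda\in(0,1/2]$ and $\tau=\ell^2$. The sticky coupling satisfies
\[
\PP(r_1>0)\le C\lambda\qquad\text{and}\qquad
\E\big[|\tilde u_\tau(z)-u_\tau(z)|\,\1_{\{r_1=0\}}\big]\le C\lambda\theta\,\hat p^x_\tau(z),\quad z\in\R^d .
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_sticky}.
\end{proof}

Unlike the sticky equation of \cite{DEGS22}, equation \eqref{eq:r} has no drift, so zero is absorbing. The feedback through $\PP(r_1>0)$ appears in the next section instead.

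\section{Second differences of the transition semigroup}\label{sec:second}

Let $f(\mu)=\cos(\langle\mu,\phi\rangle+c)$ with $c\in\R$, and for $t\le T$ let $F_t(\mu)=\E f(u_T)$, where $u$ is the solution started from $\mu$ at time $t$. We use the weights
\[
w_a(x,y)=e^{-|x+y|-2|x-y|}\,|x-y|^{-a},\qquad a\in\{\kappa,\ d-\tfrac12\},\qquad\kappa=d-\alpha-\gamma\in(0,d),
\]
and we write $w=w_\kappa$ and $[h,h']_a=\iint|h(x)||h'(y)|\,w_a(x,y)\dd x\dd y$.

A smoothed noise is needed for one qualitative step. For $\eps\in[0,1]$, let $W^\eps=P_\eps W$. Its covariance kernel is $k_\eps=P_{2\eps}k$, which is bounded if $\eps>0$. We write $\cI^\eps$ and $F^\eps$ for the corresponding objects. Let $K_t^{\eps,a}\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{eq:defK}
|\D_h\D_{h'}F^\eps_s(\mu)|\le K^{\eps,a}_t\,[h,h']_a
\qquad\text{for all }s\in[t,T],\ \mu\in\cM,\ h,h'\in\cL .
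\end{equation}
The quantity of interest is $K=K_0^{0,\kappa}$.

\subsection{Comparison with It\^o fields}

The next result replaces It\^o's formula for $F$. It requires no differentiability.

\begin{proposition}\label{prop:compare}
Assume \ref{H1}, $K_0^{\eps,a}<\infty$, and $A:=\int e^{-|z|}|z|^{-a}k_\eps(z)\dd z<\infty$. Let $t\le t'\le T$, and let $v$ be an It\^o field with coefficient $\varsigma$, driven by $W^\eps$ and started at or before time $t$. Then
\begin{multline*}
\E\big|\E[F^\eps_{t'}(v_{t'})\mid\cF_t]-F^\eps_t(v_t)\big|\\
\le CA\int_t^{t'}K_s^{\eps,a}\int e^{-2|z|}\,\E\,\chi\big(\varsigma_s(z)-\sigma(s,z,v_s(z))\big)\dd z\dd s .
\end{multline*}
For $a=\kappa$ we have $A\le C$, uniformly in $\eps\in[0,1]$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:proof_compare}.
\end{proof}

\subsection{A closed inequality for \texorpdfstring{$K$}{K}}

Smoothness of $\sigma$ makes $K$ finite.

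\begin{proposition}\label{prop:finite}
Under \ref{H1} we have $K<\infty$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:proof_finite}.
\end{proof}

The sticky coupling turns this into a bound that does not involve the derivatives of $\sigma$.

\begin{theorem}\label{thm:feedback}
Assume \ref{H1}. For every $\lambda\in(0,1/2]$, with $\theta$ as in \eqref{eq:scales},
\begin{equation}\label{eq:feedback}
K\le C\theta^{-1}+C\lambda^{\kappa\wedge1}K .
\end{equation}
Consequently $K\le C$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_feedback}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:kernels} collects elementary bounds. In Section~\ref{sec:proof_main} we deduce the main theorems from Proposition~\ref{prop:compare} and Theorem~\ref{thm:feedback}. The coupling is analysed in Section~\ref{sec:proof_sticky}, and the statements of Section~\ref{sec:second} are proved in Section~\ref{sec:proof_second}. The central step is Lemma~\ref{lem:small}.

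\subsection{Heat kernel bounds and properties of the weights}\label{sec:kernels}

All times below are bounded by a constant depending on $T$ and $\beta$. For $0<s\le t$, $0\le c\le7$ and fixed $a\in(0,d)$,
\begin{equation}\label{eq:gauss}
p_s\le(t/s)^{d/2}p_t,\qquad e^{c|z|}p_s(z)\le Cp_{2s}(z),\qquad
(P_s|\cdot|^{-a})(z)\le C(|z|\vee\sqrt s)^{-a}.
\end{equation}
In particular, $k_\eps\le C\bar k$ for all $\eps\in[0,1]$, where $\bar k(z)=1+|z|^{-\alpha}$. We also have
\begin{equation}\label{eq:product}
p_s^x\,p_s^y=p_{2s}(x-y)\,p_{s/2}^{(x+y)/2},\qquad
p_{2s}(x-y)\,e^{-|x+y|}\le Cs^{-(d-a)/2}\,w_a(x,y).
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:wbounds}
C^{-1}e^{-7(|x|\vee|y|)}\le w_a(x,y)\le e^{-2|x|}\,e^{-|x-y|}|x-y|^{-a}.
\end{equation}
Under $P_s\otimes P_s$, the variables $x+y$ and $x-y$ receive independent Gaussian increments. So \eqref{eq:gauss} yields
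\begin{equation}\label{eq:wheat}
(P_s\otimes P_s)w_a(x,y)\le C\Big(1\wedge\frac{|x-y|}{\sqrt s}\Big)^a\,w_a(x,y).
\end{equation}

For fixed $q\ge2$, the inequalities of Burkholder--Davis--Gundy and Minkowski give
\begin{equation}\label{eq:BDG}
\|(\cI^\eps Y)_t(z)\|_q^2\le C\int_0^t\!\!\iint p^z_{t-s}(y)\,p^z_{t-s}(y')\,\|Y_s(y)\|_q\|Y_s(y')\|_q\,\bar k(y-y')\dd y\dd y'\dd s .
\end{equation}
Combined with \eqref{eq:gauss}, this shows for $c\in[0,1]$ that
\begin{equation}\label{eq:short}
\sup_ze^{-c|z|}\|(\cI^\eps Y)_t(z)\|_q\le C\,t^{H/2}\sup_{s\le t,\,y}e^{-c|y|}\|Y_s(y)\|_q .
\end{equation}
The function $p_{t-s}^zp_s^x$ is $p_t(z-x)$ times a Gaussian density of variance $s(t-s)/t$. Hence, for nonnegative $\nu\in\cM$ and $0<s<t$,
\begin{multline}\label{eq:bridge}
\iint p^z_{t-s}(y)\,p^z_{t-s}(y')\,P_s\nu(y)\,P_s\nu(y')\,\bar k(y-y')\dd y\dd y'\\
\le C\big(s^{-\alpha/2}+(t-s)^{-\alpha/2}\big)\,P_t\nu(z)^2 .
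\end{multline}

Since $\phi$ has compact support, $P_s|\phi|(z)\le Ce^{-7|z|}$. Proposition~\ref{prop:L1}, which is proved for every $W^\eps$, therefore implies
\begin{equation}\label{eq:Lip}
|F^\eps_t(\mu)-F^\eps_t(\tilde\mu)|\le C\int e^{-7|z|}\,|\mu-\tilde\mu|(\mathrm{d}z).
\end{equation}
It is thus enough to check \eqref{eq:defK} for $h,h'\in\Cc$. Indeed, the inequality extends to bounded functions of compact support by bounded almost everywhere approximation, and then to $\cL$ by truncation. Finally, all derivatives of the cosine are bounded by one, so
\begin{equation}\label{eq:fdiff}
|\D_{h_1}\cdots\D_{h_j}f|\le\prod_{i=1}^j|\langle h_i,\phi\rangle| .
\end{equation}

\subsection{Proofs for Section~\ref{sec:main}}\label{sec:proof_main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a solution. We first recall why, for each $q\ge2$,
\begin{equation}\label{eq:moments}
\sup_{t\le T,\,z}e^{-|z|}\,\E|u_t(z)|^q<\infty .
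\end{equation}
The stopping times $T_n=\inf\{t:\sup_ze^{-|z|/q}|u_t(z)|\ge n\}$ tend to infinity. The function $M_n(t)=\sup_ze^{-2|z|/q}\|u_t(z)\1_{\{t<T_n\}}\|_q^2$ is bounded. By \eqref{eq:BDG}, \eqref{eq:gauss} and the linear growth of $\sigma$,
\[
M_n(t)\le c_q+c_q\int_0^t(t-s)^{-\alpha/2}M_n(s)\dd s
\]
with $c_q$ independent of $n$. Gronwall's lemma for weakly singular kernels and Fatou's lemma give \eqref{eq:moments}. In particular, $u$ is an It\^o field with coefficient $\sigma(u)$.

For $R\ge1$, the coefficient $\sigma(t,x,(-R)\vee(u\wedge R))$ satisfies \ref{B3} with $\Lambda=L(3R)^{m+1}$. We mollify it in $u$ so finely that it changes by at most $e^{-R}$, and call the result $\sigma^R$. After decreasing $\beta$ independently of $R$, the coefficient $\sigma^R$ satisfies \ref{H1} with the same $\Lambda$. Let $F^R$ be the function $F$ built from $\sigma^R$. We have
\[
|\sigma(t,x,u)-\sigma^R(t,x,u)|\le e^{-R}+2L|u|\1_{\{|u|>R\}} .
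\]
By \eqref{eq:moments}, for every $q$ there is $c_q'$ such that $\E\chi(\sigma(u)-\sigma^R(u))\le c_q'R^{-q}e^{|z|}$ at each point $(s,z)$ with $s\le T$. We apply Proposition~\ref{prop:compare} and Theorem~\ref{thm:feedback} to $\sigma^R$. Their constants grow at most like a fixed power of $\Lambda$, hence of $R$. Choosing $q$ large, we obtain for all $t\le T$
\begin{equation}\label{eq:limit}
\E[f(u_T)\mid\cF_t]=\lim_{R\to\infty}F_t^R(u_t)\qquad\text{in }L^1(\PP).
\end{equation}

The functions $F^R_t$ do not depend on the solution. As $\phi\in\Cc$ and $c\in\R$ vary, the functions $f$ determine finite signed measures on the separable Banach space $\cL$. So \eqref{eq:limit} gives the Markov property. Moreover, if $t_1<\dots<t_n<T$ and $\Phi$ is bounded and measurable, then
\[
\E[\Phi(u_{t_1},\dots,u_{t_n})f(u_T)]=\lim_{R\to\infty}\E[\Phi(u_{t_1},\dots,u_{t_n})F^R_{t_n}(u_{t_n})].
\]
Thus the law of $(u_{t_1},\dots,u_{t_n})$ determines that of $(u_{t_1},\dots,u_{t_n},u_T)$. By induction, starting from $t_1=0$, all finite-dimensional distributions are unique. They determine the law on $\mathcal{C}(\R_+,\Ctem)$.
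\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Mollifying in $u$ and decreasing $\beta$, we get coefficients $\sigma^n$ that satisfy \ref{H1} with the same $\Lambda$ and converge uniformly to $\sigma$. Let $F^n$ be built from $\sigma^n$. Proposition~\ref{prop:compare} and Theorem~\ref{thm:feedback} bound both $|\E f(v_T)-F_0^n(u_0)|$ and $|\E f(u_T)-F_0^n(u_0)|$. As $n\to\infty$, the first bound tends to the asserted one and the second tends to zero. The choices $c=0$ and $c=-\pi/2$ give the real and imaginary parts.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sticky}}\label{sec:proof_sticky}

We first show that a discrepancy of mass $\theta$ produces little noise up to time $\ell^2$.

\begin{lemma}\label{lem:shape}
Let $0\le s_0\le\tau\le\ell^2$ with $\tau>0$. Let $v,v'$ be predictable fields with $\E|v'_s-v_s|\le C\theta(p_s^x+p^x_{s+s_0})$ for $0<s\le\tau$. Then
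\[
\big\|\big(\cI(\sigma(v')-\sigma(v))\big)_\tau(z)\big\|_2\le C\lambda\theta\,\hat p_\tau^x(z).
\]
\end{lemma}

\begin{proof}
Let $Y=\sigma(v')-\sigma(v)$. Since $2\beta\le1$, Jensen's inequality gives $\|Y_s\|_2\le\Lambda(\E|v'_s-v_s|)^\beta$. The function $(p_s)^\beta$ is a constant multiple of $s^{d(1-\beta)/2}p_{s/\beta}$. With $\nu=\delta_x+P_{s_0/\beta}\delta_x$ we get
\[
\|Y_s(y)\|_2\le C\theta^\beta\ell^{d(1-\beta)}\,P_{s/\beta}\nu(y).
\]
Insert this in \eqref{eq:BDG}, use $p_{\tau-s}\le Cp_{(\tau-s)/\beta}$, and apply \eqref{eq:bridge} at the times $s/\beta<\tau/\beta$. The result is
\[
\|(\cI Y)_\tau(z)\|_2\le C\theta^\beta\ell^{d(1-\beta)+H}\,P_{\tau/\beta}\nu(z).
\]
Here $P_{\tau/\beta}\nu\le C\hat p_\tau^x$, and by \eqref{eq:scales}
\[
\theta^{\beta-1}\ell^{d(1-\beta)+H}=\ell^{2\gamma}\lambda^{-(1-\beta)(d+H+1)}\le\lambda^{2(5d+9)-(d+2)}\le\lambda. \qedhere
\]
\end{proof}

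\begin{proof}[Proof of Theorem~\ref{thm:sticky}]
The reflection principle and \eqref{eq:CM} give
\[
\PP(r_1>0)=\PP(|B_1|<r_0/2)\le r_0\le C\lambda .
\]
Let $\hat u$ be the strong solution from $\mu+\theta\delta_x$ evaluated at the noise $W-\theta\psi$. It is well defined by the Cameron--Martin theorem, and $\tilde u=\hat u$ on $\{r_1=0\}$ by \eqref{eq:stuck}. So it suffices to bound $\E|\hat u_\tau-u_\tau|$. We work in the filtration of $W$. There, $\hat u$ solves the equation driven by $W$ with the additional drift $g=-\theta\sigma(\hat u)\psi$, and
\[
|g_s|\le C\theta\tau_0^{-1}\1_{[0,\tau_0]}(s)\,p^x_{\tau_0}.
\]
If $0\le s'\le s\wedge\tau_0$, then $s-s'+\tau_0$ lies between $(s+\tau_0)/2$ and $s+\tau_0$. Hence Proposition~\ref{prop:L1} gives $\E|\hat u_s-u_s|\le C\theta(p_s^x+p^x_{s+\tau_0})$. Now write
\begin{align*}
\hat u_\tau-u_\tau={}&\big(\cI(\sigma(\hat u)-\sigma(u))\big)_\tau
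+\theta\int_0^{\tau_0}P_{\tau-s}\big[(\sigma_s^0-\sigma(\hat u)_s)\psi_s\big]\dd s\\
&+\theta\int_0^{\tau_0}\!\!\int\big(p_\tau^x-p^y_{\tau-s}\big)\,\sigma^0_s(y)\psi_s(y)\dd y\dd s ,
\end{align*}
where the last term uses the normalisation of $\psi$. We show that each term has mean absolute value at most $C\lambda\theta\hat p^x_\tau$. For the first, this is Lemma~\ref{lem:shape}.

For the second, \eqref{eq:short} and the bound on $g$ give, for $s\le\tau_0$,
\[
\E|\hat u_s-P_s(\mu+\theta\delta_x)|\le C\tau_0^{H/2}+C\theta\tau_0^{-d/2}\le C\ell^H .
\]
Therefore $\E|\sigma^0_s-\sigma(\hat u)_s|\le C\ell^{H\beta}\le C\lambda$. It remains to note that $\int_0^{\tau_0}P_{\tau-s}\psi_s\dd s\le C\hat p^x_\tau$.

For the third, recall that $s\le\tau_0=\lambda^2\tau\le\tau/4$. The usual bounds on the derivatives of the heat kernel give
\[
|p^x_\tau(z)-p^y_{\tau-s}(z)|\le C\lambda^2p^x_{2\tau}(z)+C\,\frac{|y-x|}{\ell}\int_0^1p_{2\tau}\big(z-x-b(y-x)\big)\dd b .
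\]
We integrate against $\sigma^0_s(y)\psi_s(y)\le C\tau_0^{-1}p^x_{\tau_0}(y)$, using $|y-x|\,p^x_{\tau_0}(y)\le C\lambda\ell\,p^x_{2\tau_0}(y)$. This gives at most
\[
C\lambda^2p^x_{2\tau}(z)+C\lambda\int_0^1p^x_{2\tau+2b^2\tau_0}(z)\dd b\le C\lambda\hat p^x_\tau(z). \qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:second}}\label{sec:proof_second}

\subsubsection{Proof of Proposition~\ref{prop:compare}}\label{sec:proof_compare}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
The last assertion follows from $k_\eps\le C\bar k$ and $\kappa+\alpha<d$. For the inequality we use Lindeberg's replacement method, and we drop the superscripts $\eps,a$. Consider an interval $[t_0,t_1]\subset[t,t']$ of length $\delta\le1$. For $\mu\in\cM$ and a predictable field $Y$, put
\begin{gather*}
\sigma^\mu_s(z)=\sigma(s,z,P_{s-t_0}\mu(z)),\qquad
X(Y)=\int_{t_0}^{t_1}\!\!\int p^y_{t_1-s}\,Y_s(y)\,W^\eps(\mathrm{d}s,\mathrm{d}y),\\
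\hat F(\mu)=\E F_{t_1}\big(P_\delta\mu+X(\sigma^\mu)\big).
\end{gather*}

\textbf{One step.} We claim that
\begin{equation}\label{eq:onestep}
\E\big|\E[F_{t_1}(v_{t_1})\mid\cF_{t_0}]-\hat F(v_{t_0})\big|
\le CAK_{t_1}\int_{t_0}^{t_1}\!\!\int e^{-2|z|}\,\E\,\chi\big(\varsigma_s(z)-\sigma_s^{v_{t_0}}(z)\big)\dd z\dd s .
\end{equation}
Condition on $\cF_{t_0}$ and write $\mu=v_{t_0}$, so that $v_{t_1}=P_\delta\mu+X(\varsigma)$. Divide $[-n,n]^d$ into cubes $Q_i$ of side $1/n$. The mean of $X(Y)$ over $Q_i$ is the terminal value of the martingale
\[
\xi_i^Y(s)=n^d\int_{t_0}^s\!\int P_{t_1-s'}\1_{Q_i}(y)\,Y_{s'}(y)\,W^\eps(\mathrm{d}s',\mathrm{d}y).
\]
The covariation of $\xi_i^Y$ and $\xi_j^Y$ has density
\[
c^Y_{ij}(s)=n^{2d}\iint P_{t_1-s}\1_{Q_i}(z)\,P_{t_1-s}\1_{Q_j}(z')\,Y_s(z)Y_s(z')\,k_\eps(z-z')\dd z\dd z' .
\]
The function $\xi\mapsto F_{t_1}(P_\delta\mu+\sum_i\xi_i\1_{Q_i})$ is bounded and Lipschitz. Let $g$ be a mollification of it. By \eqref{eq:def K}, $|\partial_{ij}g|\le K_{t_1}\iint_{Q_i\times Q_j}w_a$. The process $\xi^{\sigma^\mu}$ is Gaussian with independent increments. So
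\[
U(s,\xi)=\E\, g\big(\xi+\xi^{\sigma^\mu}(t_1)-\xi^{\sigma^\mu}(s)\big)
\]
obeys the same bounds, and $\partial_sU+\frac12\sum_{i,j}c^{\sigma^\mu}_{ij}\partial_{ij}U=0$ for almost every $s$. By It\^o's formula, $U(s,\xi^\varsigma(s))$ is a martingale plus a drift whose density is bounded in absolute value by
\begin{multline*}
K_{t_1}\sum_{i,j}\big|c_{ij}^\varsigma(s)-c_{ij}^{\sigma^\mu}(s)\big|\iint_{Q_i\times Q_j}w_a\\
\le CK_{t_1}\iint w_a(z,z')\,k_\eps(z-z')\,\big|\varsigma_s(z)\varsigma_s(z')-\sigma_s^\mu(z)\sigma_s^\mu(z')\big|\dd z\dd z' .
\end{multline*}
Here we used \eqref{eq:wheat} and the fact that averaging a nonnegative function over the cubes is dominated by $CP_{1/n^2}$. The last absolute value is at most $C\chi(\varsigma_s-\sigma_s^\mu)(z)+C\chi(\varsigma_s-\sigma_s^\mu)(z')$. By symmetry and \eqref{eq:wbounds}, the drift density is thus at most
\[
CAK_{t_1}\int e^{-2|z|}\chi\big(\varsigma_s(z)-\sigma^\mu_s(z)\big)\dd z .
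\]
This bound depends neither on the mollification nor on $n$. We remove the mollification and then let $n\to\infty$, using \eqref{eq:Lip} and the convergence of cube averages in $\cL$. This proves \eqref{eq:onestep}.

\textbf{Summation.} By \eqref{eq:admissible} and \eqref{eq:short}, we have $\|v_s(z)-P_{s-t_0}v_{t_0}(z)\|_2\le c\,\delta^{H/2}e^{|z|/2}$ for $s\in[t_0,t_1]$, with $c$ independent of the interval. Also $\chi(b+b')\le2\chi(b)+2\chi(b')$. So we may replace $\sigma^{v_{t_0}}$ by $\sigma(v)$ in \eqref{eq:onestep}, at the price of a factor $2$ and an error $O(\delta^{1+\gamma})$.

Apply the resulting inequality also to the true solution started from $\mu$ at time $t_0$. By the Markov property, it gives $|F_{t_0}(\mu)-\hat F(\mu)|=O(\delta^{1+\gamma})$ uniformly in $\mu$. Hence $\hat F(v_{t_0})$ may be replaced by $F_{t_0}(v_{t_0})$ as well. Now sum over a partition of $[t,t']$ into intervals of length $\delta$, use $K_{t_1}\le K_s$ for $s\le t_1$, and let $\delta\to0$.
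\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:finite}}\label{sec:proof_finite}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
In this proof, $C'$ may depend on the derivatives of $\sigma$ but not on $\eps$, while $C'_\eps$ may depend on both. Fix $\eps\in(0,1]$, $t\le T$, $\mu\in\cM$ and $h,h'\in\Cc$. Let $u$, $u+Z$, $u+Z'$ and $u+Z+Z'+R$ be the solutions driven by $W^\eps$ and started at time $t$ from $\mu$, $\mu+h$, $\mu+h'$ and $\mu+h+h'$. We index them by the time elapsed since $t$, and put $S=T-t$.

We have $Z=Ph+\cI^\eps(bZ)$, where $b$ is a bounded difference quotient of $\sigma$. Lemma~\ref{lem:picard} gives $\|Z_s\|_4\le C'P_s|h|$, and likewise $\|Z'_s\|_4\le C'P_s|h'|$. The sum $v=u+Z+Z'$ is an It\^o field with initial value $\mu+h+h'$ and coefficient $\sigma(v)-\Xi$, where
\[
\Xi=\sigma(u+Z+Z')-\sigma(u+Z)-\sigma(u+Z')+\sigma(u).
\]
The field $\Xi$ is bounded and $|\Xi|\le C'|Z||Z'|$. By \eqref{eq:product},
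\begin{equation}\label{eq:Xi}
\|\Xi_s(z)\|_2\le C'\iint|h(x)||h'(y)|\,p_{2s}(x-y)\,p_{s/2}^{(x+y)/2}(z)\dd x\dd y .
\end{equation}
We decompose
\begin{equation}\label{eq:decomp}
\D_h\D_{h'}F^\eps_t(\mu)=\E\,\D_{Z_S}\D_{Z_S'}f(u_S)+\big(F^\eps_t(\mu+h+h')-\E f(v_S)\big).
\end{equation}
By \eqref{eq:fdiff} and \eqref{eq:wbounds}, the first term is bounded by $C'[h,h']_a$ for both values of $a$. We estimate the second term in two ways.

\textbf{A bound depending on $\eps$.} Let $a=d-1/2$. We have $R=\cI^\eps\Xi+\cI^\eps(b'R)$ with $b'$ bounded. Since $k_\eps$ is bounded,
\[
\|(\cI^\eps\Xi)_s\|_2\le C'_\eps\Big(\int_0^s\big(P_{s-s'}\|\Xi_{s'}\|_2\big)^2\dd s'\Big)^{1/2}.
\]
Insert \eqref{eq:Xi}, and use Minkowski's inequality and $p_{s-s'/2}\le Cp_s$. With $\rho(z)=(\int_0^Tp_{2s'}(z)^2\dd s')^{1/2}$ we get
\[
\|(\cI^\eps\Xi)_s\|_2\le C'_\eps P_s\nu,\qquad
\nu=\iint|h(x)||h'(y)|\,\rho(x-y)\,\delta_{(x+y)/2}\dd x\dd y .
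\]
By \eqref{eq:product}, $\rho(x-y)e^{-|x+y|}\le Cw_a(x,y)$. Lemma~\ref{lem:picard} now gives $\|R_S\|_2\le C'_\eps P_S\nu$. So the second term in \eqref{eq:decomp} is bounded by $\E|\langle R_S,\phi\rangle|\le C'_\eps[h,h']_a$. We conclude that $K_0^{\eps,d-1/2}<\infty$.

\textbf{A bound uniform in $\eps$.} Suppose that Proposition~\ref{prop:compare} applies with the exponent $a$. Use it for $v$, together with \eqref{eq:Xi} and the second part of \eqref{eq:product} with exponent $\kappa$. This gives
\begin{equation}\label{eq:gronwall}
|\D_h\D_{h'}F_t^\eps(\mu)|\le C'\Big(1+A\int_t^TK_s^{\eps,a}(s-t)^{-\vartheta}\dd s\Big)[h,h']_\kappa,
\qquad\vartheta=\frac{\alpha+\gamma}{2}<1 .
\end{equation}
First take $a=d-1/2$. Then $A<\infty$ because $k_\eps$ is bounded, and \eqref{eq:gronwall} shows that $K_0^{\eps,\kappa}<\infty$. We may therefore take $a=\kappa$, for which $A\le C$. For $c>0$, the finite number $M=\sup_te^{-c(T-t)}K_t^{\eps,\kappa}$ then satisfies $M\le C'+C'c^{\vartheta-1}M$. Choosing $c$ large gives $K_0^{\eps,\kappa}\le C'$.

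Finally, $F^\eps_t(\mu)\to F_t(\mu)$ as $\eps\to0$, by Appendix~\ref{app:picard}. Hence $K\le C'$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:feedback}}\label{sec:proof_feedback}

Fix $t<T$ and $x\ne y$. Fields are again indexed by the time elapsed since $t$. For $\theta>0$, define
\[
G_\theta(\mu)=\D_{\theta\delta_x}\D_{\theta\delta_y}F_t(\mu),\qquad
\Gamma(\theta)=\sup_{\mu\in\cM}\frac{|G_\theta(\mu)|}{\theta^2w(x,y)} .
\]
Applying \eqref{eq:Lip} at whichever of $x,y$ is farther from the origin, and then \eqref{eq:wbounds}, we get
\begin{equation}\label{eq:trivial}
\Gamma(\theta)\le C\theta^{-1}.
\end{equation}
In the next two lemmas, $\theta$, $\ell$ and $\lambda\in(0,1/2]$ are related by \eqref{eq:scales}. The first says that halving the mass increases $\Gamma$ only slightly, as long as $\ell$ is well below the distance between the points.

\begin{lemma}\label{lem:small}
If $\ell\le\lambda|x-y|$, then $\Gamma(\theta)\le\Gamma(2\theta)+C(K+1)\lambda$.
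\end{lemma}

\begin{proof}
We have $G_{2\theta}(\mu)=\sum_{i,j\in\{0,1\}}G_\theta(\mu+i\theta\delta_x+j\theta\delta_y)$, and the roles of $x$ and $y$ are symmetric. So it is enough to prove, for all $\mu\in\cM$, that
\begin{equation}\label{eq:third}
|G_\theta(\mu+\theta\delta_x)-G_\theta(\mu)|\le C(K+1)\lambda\theta^2w(x,y).
\end{equation}
Set
\[
\tau=\ell^2\wedge(T-t),\qquad h=\theta p_\tau^x,\qquad h'=\theta p^y_\tau,\qquad\Psi=\D_h\D_{h'}F_{t+\tau}.
\]
We shall use that $p_\tau^x\le C\hat p_\tau^x$ and that, by \eqref{eq:wheat}, $[\hat p^x_\tau,\hat p_\tau^y]_\kappa\le Cw(x,y)$.

\textbf{Synchronous coupling of four copies.} Let $u$ be the solution from $\mu$. We first show that, for every $\mu\in\cM$,
\begin{equation}\label{eq:four}
|G_\theta(\mu)-\E\Psi(u_\tau)|\le C(K+1)\lambda\theta^2w(x,y).
\end{equation}
Let $u^x,u^y,u^{xy}$ be the solutions from $\mu+\theta\delta_x$, $\mu+\theta\delta_y$ and $\mu+\theta\delta_x+\theta\delta_y$, all driven by the noise of $u$. Put
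\[
Z=u^x_\tau-u_\tau,\qquad Z'=u^y_\tau-u_\tau,\qquad R=u^{xy}_\tau-u^x_\tau-u^y_\tau+u_\tau .
\]
The four terms of $R$ can be paired in two ways. Hence Proposition~\ref{prop:L1} gives
\[
\E|R|\le2\theta\,(p^x_\tau\wedge p^y_\tau)\le2\theta\sqrt{p_\tau^xp_\tau^y}=2\theta\,e^{-|x-y|^2/(8\tau)}\,p_\tau^{(x+y)/2}.
\]
Since $\tau\le1\wedge(\lambda|x-y|)^2$ and $\theta$ is a fixed power of $\lambda$,
\[
e^{-|x-y|^2/(8\tau)}\le e^{-1/(16\lambda^2)}e^{-|x-y|^2/16}\le C\lambda\theta\,e^{-2|x-y|}|x-y|^{-\kappa}.
\]
The Markov property and \eqref{eq:Lip} therefore yield
\begin{equation}\label{eq:additive}
|G_\theta(\mu)-\E\,\D_Z\D_{Z'}F_{t+\tau}(u_\tau)|\le C\int e^{-7|z|}\,\E|R(z)|\dd z\le C\lambda\theta^2w(x,y).
\end{equation}
Next, Proposition~\ref{prop:L1} and Lemma~\ref{lem:shape} with $s_0=0$ give
\[
\|Z-h\|_2\le C\lambda\theta\hat p^x_\tau,\qquad\|Z'-h'\|_2\le C\lambda\theta\hat p^y_\tau,\qquad\|Z'\|_2\le C\theta\hat p_\tau^y
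\]
pointwise on $\R^d$. We have the identity
\[
\D_Z\D_{Z'}F_{t+\tau}(u_\tau)-\Psi(u_\tau)
=\D_{Z-h}\D_{Z'}F_{t+\tau}(u_\tau+h)+\D_h\D_{Z'-h'}F_{t+\tau}(u_\tau+h').
\]
By \eqref{eq:defK} and the Cauchy--Schwarz inequality, the right side has mean absolute value at most $CK\lambda\theta^2[\hat p^x_\tau,\hat p^y_\tau]_\kappa$. Together with \eqref{eq:additive}, this proves \eqref{eq:four}.

\textbf{Sticky coupling of two copies.} Apply \eqref{eq:four} to $\mu$ and to $\mu+\theta\delta_x$. To prove \eqref{eq:third}, it remains to bound $|\E\Psi(\tilde u_\tau)-\E\Psi(u_\tau)|$, where $\tilde u$ is the solution from $\mu+\theta\delta_x$. We are free to choose the coupling of $u$ and $\tilde u$.

Suppose that $\tau=\ell^2$, and take the sticky coupling. By \eqref{eq:defK}, the function $\Psi$ satisfies
\[
|\Psi|\le K[h,h']_\kappa\le CK\theta^2w(x,y),\qquad
|\D_g\Psi|\le2K[g,h']_\kappa\quad(g\in\cL).
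\]
We use the first bound on $\{r_1>0\}$ and the second on $\{r_1=0\}$. By Theorem~\ref{thm:sticky},
\begin{align*}
|\E\Psi(\tilde u_\tau)-\E\Psi(u_\tau)|
&\le CK\theta^2w(x,y)\,\PP(r_1>0)+CK\lambda\theta\,[\hat p_\tau^x,h']_\kappa\\
&\le CK\lambda\theta^2w(x,y).
\end{align*}
If instead $\tau=T-t$, then $F_{t+\tau}=f$, and we take the synchronous coupling. By \eqref{eq:fdiff} with $j=3$, Proposition~\ref{prop:L1} and \eqref{eq:wbounds}, the difference is at most $C\theta^3w(x,y)\le C\lambda\theta^2w(x,y)$. In both cases \eqref{eq:third} follows.
\end{proof}

At the largest scale allowed in Lemma~\ref{lem:small}, we can afford to use Proposition~\ref{prop:compare}.

\begin{lemma}\label{lem:top}
If $\ell=\lambda|x-y|$, then $\Gamma(\theta)\le C+CK\lambda^{\kappa\wedge1}$.
\end{lemma}

\begin{proof}
Let $\ell_1=|x-y|/\lambda=\ell/\lambda^2\le1$ and $\tau=\ell_1^2\wedge(T-t)$. Let $u$ be the solution from $\mu$. For $i,j\in\{0,1\}$, the field $v_s=u_s+i\theta p^x_s+j\theta p_s^y$ is an It\^o field with initial value $\mu+i\theta\delta_x+j\theta\delta_y$ and coefficient $\sigma(u)$. It satisfies
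\[
\chi(\sigma(u)-\sigma(v))\le C(\theta p_s^x)^\beta+C(\theta p_s^y)^\beta .
\]
Since $|x-y|\le1$, we also have $e^{-2|x|}+e^{-2|y|}\le C|x-y|^\kappa w(x,y)$. Proposition~\ref{prop:compare}, applied to these four fields, gives
\[
\big|G_\theta(\mu)-\E\,\D_{\theta p^x_\tau}\D_{\theta p^y_\tau}F_{t+\tau}(u_\tau)\big|
\le CK\theta^\beta\ell_1^{2+d(1-\beta)}|x-y|^\kappa\,w(x,y).
\]
We substitute $\theta=\ell^{d+H}\lambda^{d+H+1}$, $\ell_1=\ell\lambda^{-2}$ and $|x-y|=\ell\lambda^{-1}$. Since
\[
(d+H)(\beta-2)+2+d(1-\beta)+\kappa=H\beta+\alpha-d+\kappa=\gamma,
\]
we obtain
\[
\theta^{\beta-2}\ell_1^{2+d(1-\beta)}|x-y|^\kappa\le\ell^\gamma\lambda^{-2(d+2)-2(d+2)-d}=\lambda .
\]
So the error above is at most $CK\lambda\theta^2w(x,y)$.

It remains to bound $\D_{\theta p^x_\tau}\D_{\theta p^y_\tau}F_{t+\tau}$. If $\tau=\ell_1^2$, then \eqref{eq:defK} and \eqref{eq:wheat} bound it by $CK\lambda^\kappa\theta^2w(x,y)$. If $\tau=T-t$, then \eqref{eq:fdiff} and \eqref{eq:wbounds} bound it by $C\theta^2w(x,y)$.
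\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feedback}]
Fix $\lambda\in(0,1/2]$ and the corresponding $\theta$.

\textbf{Point masses.} For $t,x,y$ as above, let $\lambda_0=\lambda\wedge|x-y|^{1/(N-1)}$, and let $\theta_0$ be the mass attached to $\lambda_0$ by \eqref{eq:scales}. If $\lambda_0=\lambda$, we use \eqref{eq:trivial}. Otherwise Lemma~\ref{lem:top} applies to $\lambda_0$. In either case,
\[
\Gamma(\theta_0)\le C\theta^{-1}+CK\lambda^{\kappa\wedge1}.
\]
Let $\lambda_n$ be the parameter attached to $\theta_n=2^{-n}\theta_0$. The sequence $(\lambda_n)$ decreases geometrically, and Lemma~\ref{lem:small} applies to each of its terms. Summing these inequalities, we get
\[
\sup_n\Gamma(\theta_n)\le K':=C\theta^{-1}+CK\lambda^{\kappa\wedge1}.
\]
The constant $K'$ does not depend on $t,x,y$. If $b,b'$ are integer multiples of $\theta_n$, then $\D_{b\delta_x}\D_{b'\delta_y}F_t(\mu)$ is a sum of $|bb'|/\theta_n^2$ values of $\pm G_{\theta_n}$. By the continuity \eqref{eq:Lip}, it follows that
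\begin{equation}\label{eq:points}
|\D_{b\delta_x}\D_{b'\delta_y}F_t(\mu)|\le K'|bb'|\,w(x,y)\qquad\text{for all }b,b'\in\R,\ \mu\in\cM,\ x\neq y .
\end{equation}

\textbf{General directions.} Let $h,h'\in\Cc$. Set $h_n=n^{-d}\sum_xh(x)\delta_x$, where $x$ runs through $n^{-1}\mathbb{Z}^d$. Define $h'_n$ in the same way on the shifted grid $n^{-1}(\mathbb{Z}+\frac12)^d$. Telescoping and \eqref{eq:points} give
\[
|\D_{h_n}\D_{h'_n}F_t(\mu)|\le K'n^{-2d}\sum_{x,y}|h(x)||h'(y)|\,w(x,y).
\]
The right side tends to $K'[h,h']_\kappa$, because $\kappa<d$ and the two grids are at distance at least $1/(2n)$. For the left side, the Markov property, \eqref{eq:Lip} and \eqref{eq:short} show that
\[
|F_t(\mu)-F_t(\tilde\mu)|\le C\int|P_s(\mu-\tilde\mu)|\dd z+Cs^{H/2},\qquad0<s\le T-t .
\]
For fixed $s$, we have $P_sh_n\to P_sh$ and $P_sh_n'\to P_sh'$ in $L^1(\R^d)$. So the left side tends to $|\D_h\D_{h'}F_t(\mu)|$. The time $t=T$ is covered by \eqref{eq:fdiff} and \eqref{eq:wbounds}. Thus $K\le K'$, which is \eqref{eq:feedback}.

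\textbf{Closing the inequality.} Let $C\ge1$ be the constant in \eqref{eq:feedback}, and choose $\lambda=(2C)^{-1/(\kappa\wedge1)}$. Since $K<\infty$ by Proposition~\ref{prop:finite}, we get $K\le2C\theta^{-1}$. As $\theta$ is a fixed power of $\lambda$, this bound has the form $C_0\Lambda^{m_0}$.
\end{proof}

\appendix
\section{Appendix}\label{app}

The arguments below are standard; compare \cite{Da99,CH19}. We include them because we need random coefficients and constants that are uniform in $\eps$.

\subsection{Equations with Lipschitz coefficients}\label{app:picard}

\begin{lemma}\label{lem:picard}
Let $q\ge2$, $\eps\in[0,1]$, and let $\nu\in\cM$ be nonnegative. Let $V_s(y,\cdot):\R\to\R$ be a predictable family of functions that vanish at zero and have a common deterministic Lipschitz constant. Let $J^\eps$ be predictable with $\|J^\eps_t\|_q\le P_t\nu$ for $0<t\le T$.
\begin{enumerate}
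\item[(i)] The equation $Z=J^\eps+\cI^\eps V(Z)$ has a solution $Z^\eps$ with $\|Z_t^\eps\|_q\le C'P_t\nu$, where $C'$ depends neither on $\eps$ nor on $\nu$. It is unique among predictable fields for which $\|Z_t\|_q/(1+P_t\nu)$ is bounded.
\item[(ii)] If $J_t^\eps(z)\to J^0_t(z)$ in $L^2(\PP)$ for all $t,z$ as $\eps\to0$, then the same holds for $Z^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\nu\neq0$ for existence. Consider the norm $\sup_{t,z}e^{-ct}\|Y_t(z)\|_q/P_t\nu(z)$. By \eqref{eq:BDG} and \eqref{eq:bridge}, the squared Lipschitz constant of $Y\mapsto\cI^\eps V(Y)$ in this norm is at most a constant times
\[
\sup_{t\le T}\int_0^te^{-2c(t-s)}\big(s^{-\alpha/2}+(t-s)^{-\alpha/2}\big)\dd s .
\]
This tends to zero as $c\to\infty$. So the Picard iteration converges geometrically, uniformly in $\eps$. The same argument with $\nu$ plus Lebesgue measure gives uniqueness.

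For (ii), it suffices to treat each Picard iterate. We must show that $\cI^\eps Y^\eps\to\cI Y$ pointwise in $L^2(\PP)$ whenever $Y^\eps\to Y$ in this sense and $\|Y^\eps_t\|_2\le C'P_t\nu$. By \eqref{eq:BDG}, \eqref{eq:bridge} and dominated convergence, $\cI^\eps(Y^\eps-Y)\to0$. Further, $((\cI^\eps-\cI)Y)_t(z)$ is the stochastic integral of $P_\eps\varphi_s-\varphi_s$ against $W$, where $\varphi_s=p^z_{t-s}Y_s$. For $0<s<t$, this integrand tends to zero in $L^1(\R^d)\cap L^2(\R^d)$ almost surely. Since $k\in L^1+L^\infty$, the density of the quadratic variation tends to zero. It is dominated by $C\iint|\varphi_s(y)||\varphi_s(y')|\bar k(y-y')\dd y\dd y'$, which is integrable over $[0,t]\times\Omega$ by \eqref{eq:bridge}.
\end{proof}

Under \ref{H1}, apply the lemma to $Z=u-P\mu$, with
\[
J^\eps=\cI^\eps\sigma(P\mu),\qquad V(Z)=\sigma(P\mu+Z)-\sigma(P\mu),
\]
and with $\nu$ a multiple of Lebesgue measure. This gives a unique strong solution from every $\mu\in\cM$. The Markov property follows in the usual way from uniqueness and the independence of the increments of the noise. The proof of (ii) shows that $J^\eps\to J^0$, and hence $F_t^\eps(\mu)\to F_t(\mu)$ as $\eps\to0$.

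\subsection{Proof of Proposition~\ref{prop:L1}}\label{app:positivity}

\begin{proof}[Proof of Proposition~\ref{prop:L1}]
The difference $Z=\tilde u-u$ solves the linear equation
\begin{equation}\label{eq:linear}
Z_t=P_t\nu+\int_0^tP_{t-s}g_s\dd s+(\cI(bZ))_t ,
\end{equation}
where $\nu=\tilde\mu-\mu$ and $b=\1_{\{Z\neq0\}}(\sigma(\tilde u)-\sigma(u))/Z$. The field $b$ is bounded and predictable, and we keep it fixed. By Lemma~\ref{lem:picard}, $Z=Z^{(+)}-Z^{(-)}$, where $Z^{(\pm)}$ solves \eqref{eq:linear} with the nonnegative data $(\nu^\pm,g^\pm)$. The stochastic integrals have mean zero. So the claim follows once we know that nonnegative data give a nonnegative solution.

By Lemma~\ref{lem:picard}(ii), it is enough to prove this with $W^\eps$ in place of $W$, for $\eps>0$. For a continuous path $\omega$ in $\R^d$, let $\mathcal{E}_{s,t}(\omega)>0$ be the stochastic exponential of the martingale
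\[
t\mapsto\int_s^t\!\!\int b_{s'}(\omega_{s'})\,p_\eps(\omega_{s'}-y)\,W(\mathrm{d}s',\mathrm{d}y).
\]
Its moments are bounded, since $b$ and $k_\eps$ are bounded. Let $\mathcal{G}(s,x;t,z)\ge0$ be $p_{t-s}(z-x)$ times the average of $\mathcal{E}_{s,t}(\omega)$ over an independent Brownian bridge $\omega$ from $(s,x)$ to $(t,z)$. The equation of the stochastic exponential, the stochastic Fubini theorem and the Markov property of the bridge give
\[
\mathcal{G}(s,x;t,z)=p_{t-s}(z-x)+\int_s^t\!\!\int p_{t-s'}(z-y)\,b_{s'}(y)\,\mathcal{G}(s,x;s',y)\,W^\eps(\mathrm{d}s',\mathrm{d}y).
\]
As $g_s$ is $\cF_s$-measurable, another application of the stochastic Fubini theorem shows that the solution is
\[
\int\mathcal{G}(0,x;t,z)\,\nu(\mathrm{d}x)+\int_0^t\!\!\int\mathcal{G}(s,x;t,z)\,g_s(x)\dd x\dd s .
\]
This is nonnegative when $\nu$ and $g$ are. The argument also proves the proposition for equations driven by $W^\eps$.
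\end{proof}

\end{document}
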